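\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ab}{\bar a}
\newcommand{\qb}{\bar q}
\newcommand{\astep}{a_{\rm step}}

\begin{document}
\title{Controlling Arbitrary Wave Profiles in a Viscous Fluid Conduit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waves on a viscous fluid conduit obey the nonlinear, dispersive conduit equation and are generated at a single nozzle. An established way to shape them neglects dispersion and follows characteristics back to the nozzle. It leaves oscillations at the front and applies only when the characteristics do not cross. We prove that neither limitation is intrinsic to the equation. From a uniform conduit, one boundary control produces any positive profile of finite energy, to any accuracy in $H^1$ on the whole half-line. This includes arbitrarily sharp steps, boxes, triangles and N-waves of any height and width, with arbitrarily small overshoot. Sharp fronts take time: every control yields $|a_z|/a<t+\coth z$, and the coefficient of $t$ is optimal. The controls used for general profiles are very large. For the step we also give an explicit, small correction to the characteristic control whose $L^2$ error is bounded independently of the breaking height.
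\end{abstract}

\maketitle

\section{Introduction}

A light fluid injected beneath a heavier and much more viscous one rises through a deformable pipe. Long waves on this pipe are modeled by the conduit equation \cite{OC,LH}. Its predictions have been confirmed in the laboratory for solitary waves and dispersive shock waves \cite{OC,M16}. Theory usually starts from an initial profile, whereas an experiment can only vary the injection at the base. It is therefore natural to ask which profiles can be made from the boundary.

Anderson, Maiden and Hoefer \cite{AMH} answered this question in the dispersionless approximation. They traced the characteristics of the inviscid Burgers equation from a desired profile back to the nozzle. For a step, their measured breaking heights and times were within $5\%$ and $2.5\%$ of the predictions. The method has three limitations. Dispersion distorts the front before the step is complete. The backward characteristics must not cross, which restricts the heights and widths of triangles and N-waves. Finally, no error bound was proved. Later experiments used designed boundary data to study soliton fission \cite{M20}, periodic waves \cite{MH} and breathers \cite{MCXH}, but did not address general targets.

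Control theory for the related Benjamin--Bona--Mahony equation shows why the question is delicate. The linearized equation is approximately, but not spectrally, controllable from the boundary \cite{Micu}. The controllability results known to us for the nonlinear equation use an interior force with moving support \cite{RZ,CGN}. We know of no earlier controllability theorem for the conduit equation.

Here we keep the full dispersive term and prove three results. First, the profiles reachable from a uniform conduit are dense in the energy space (Theorem~\ref{thm:main}). Second, an explicit gradient bound holds for all controls, so the control time must grow as the target sharpens (Theorem~\ref{thm:speed}). Third, a small correction to the step control of \cite{AMH} gives an error that does not grow with the breaking height (Theorem~\ref{thm:step}).

The density proof has three stages. We thin the conduit, which weakens dispersion. We then write the desired pattern on the thin conduit as a long wave of small relative amplitude. Last, we inflate the conduit in a way that restores its width and preserves the pattern. Making a large detour to gain controllability is the idea of Coron's return method \cite{Coron}. Our stability estimate adapts the relative entropy method \cite{Daf} to the conservation laws of the conduit equation \cite{BR}, which were used for global existence on the line in \cite{SSW}. Our change of variables rests on the classical Riccati factorization of a Schr\"odinger operator, as in the Miura map \cite{Miura}.

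Section~\ref{sec:theory} develops the estimates and the change of variables. Section~\ref{sec:control} constructs the controls and proves the theorems. Section~\ref{sec:con} discusses their scope, and the appendix proves one technical lemma.

\section{Theory}\label{sec:theory}

\subsection{Conduit Equation}

In the nondimensional variables of \cite{AMH}, the cross-sectional area $a(z,t)$ satisfies, for $z>0$,
\begin{equation}\label{eq:conduit}
\begin{gathered}
a_t+q_z=0,\qquad q=a^2\left[1-(\ln a)_{zt}\right],\\
a(z,0)=1,\qquad a(0,t)=h(t).
\end{gathered}
\end{equation}
Function spaces are taken on $(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm. The energy space is
\[
X=\{a>0:\ \ln a\in H^1\}.
\]
A \emph{control} is a positive function $h\in C^1([0,T])$ with $h(0)=1$. A \emph{solution} has $\ln a\in C^1([0,T];H^1)$ and satisfies the equation in the sense of distributions. Then $q-1\in H^1$ at each time. Proposition~\ref{prop:wp} shows that each control has exactly one solution.

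The basic target is the step $\astep$, equal to $a_b>1$ for $z<z_b$ and to $1$ for $z>z_b$. The control $h_0$ proposed for it in \cite{AMH} is given by
\begin{equation}\label{eq:ramp}
1/h_0(t)=\max\{1/a_b,\ 1-2t/z_b\}.
\end{equation}
Without dispersion, it produces $\astep$ at time $z_b/2$.

\subsection{Comparison with Approximate Solutions}

The following estimate needs no smallness assumption.

\begin{lemma}\label{lem:energy}
Let $a$ be a solution. Let $\ln\ab\in C^1([t_0,t_1];H^1)$ with $\ab(0,t)=h(t)$, and suppose that the residual
\[
R=\ab_t+\qb_z,\qquad \qb=\ab^2[1-(\ln\ab)_{zt}],
\]
belongs to $C([t_0,t_1];L^2)$. Put $u=\ln(a/\ab)$, $\gamma(t)=\sup_z(\ab_t/\ab)_+$ and
\[
\cE^2=\int_0^\infty\left[2\ab(\cosh u-1)+\ab^2u_z^2\right]dz .
\]
Then
\begin{equation}\label{eq:energy}
\cE(t)\le e^{\int_{t_0}^t\gamma}\,\cE(t_0)+\int_{t_0}^te^{\int_{t'}^t\gamma}\,\big\|\ab^{-1/2}R(t')\big\|\,dt'.
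\end{equation}
\end{lemma}

\begin{proof}
Multiply $a_t+q_z=0$ by $1-e^{-2u}$. Since $qe^{-2u}=\qb-\ab^2u_{zt}$, the result is
\begin{align*}
0={}&2(\ab_t+\ab u_t)\sinh u+2\ab^2u_zu_{zt}+2u(R-\ab_t)\\
&+\left[(1-e^{-2u})q-2u\qb\right]_z .
\end{align*}
The bracket vanishes at $z=0$ and at infinity. Integration gives
\[
\frac{d\cE^2}{dt}=2\int_0^\infty\left[\ab_t\left(e^{-u}-1+u+\ab u_z^2\right)-Ru\right]dz .
\]
Both $e^{-u}-1+u$ and $u^2$ lie between $0$ and $2(\cosh u-1)$. The right side is therefore at most $2\gamma\cE^2+2\|\ab^{-1/2}R\|\cE$, and Gronwall's inequality applies.
\end{proof}

\subsection{Definition of the Penetration Rate}

We describe a profile by its boundary value $h>0$ and a function $k\in1+L^2$. Put $G(x,y)=\exp(-\int_x^yk)$ and define
\begin{equation}\label{eq:defs}
\begin{gathered}
b(z)=\int_z^\infty\! G(z,y)\,dy,\quad d(z)=\int_0^z\!G(y,z)b(y)\,dy,\\
a(z)=hG(0,z)+d(z),\qquad \omega=b/a,\\
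F(z)=2\int_z^\infty G(z,y)^2\omega(y)\,dy .
\end{gathered}
\end{equation}
Changing $h$ at fixed $k$ adds a multiple of $G(0,z)$ to $a$. Thus $k$ is the rate at which such a change decays with height, and we call it the penetration rate. Differentiation gives
\begin{equation}\label{eq:odes}
b_z=kb-1,\quad a_z=b-ka,\quad F_z=2kF-2\omega .
\end{equation}
With $w=a_z/a$, it follows that
\begin{equation}\label{eq:riccati}
k=\omega-w,\qquad \omega_z=\omega^2-2\omega w-1/a .
\end{equation}

By Cauchy--Schwarz, $G(x,y)\le Ce^{-(y-x)/2}$ for $x\le y$, with $C$ depending on $\|k-1\|$. Hence $-\partial_z+k$ and $-\partial_z+2k$ are isomorphisms $H^1\to L^2$, and $\phi\mapsto(\phi_z+k\phi,\phi(0))$ is an isomorphism $H^1\to L^2\times\mathbb R$. These operators are affine in $k$, and inversion is smooth. By \eqref{eq:odes}, $b-1$, $a-1$ and $F-1$ are therefore smooth $H^1$-valued functions of $(k,h)$. In particular $a\in X$. The pair $(k,h)=(1,1)$ gives $a=1$.

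\begin{lemma}\label{lem:k}
Every $a\in X$ arises from some pair $(k,h)$. If $\alpha=\inf a$, $\beta=\sup a$ and $N=\|a_z/a\|$, then
\begin{equation}\label{eq:kest}
\|k-a^{-1/2}\|\le N+4\beta^{1/4}\big(N^2+\alpha^{-1/2}\big)^{1/2}N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be any bounded positive solution of the differential equation in \eqref{eq:riccati}. Put $\zeta=\omega-a^{-1/2}$ and $\Omega=\omega+a^{-1/2}\ge\beta^{-1/2}$. Then $\zeta_z=\Omega(\zeta-r)$, where
\[
r=w\,\big(2\omega-\tfrac12a^{-1/2}\big)/\Omega,\qquad |r|\le2|w| .
\]
Thus $(\zeta^2)_z\ge\Omega\zeta^2-4\Omega w^2$. Since $\zeta$ is bounded, integration shows that $\zeta\in L^2$. Integrating up to a sequence of heights on which $\zeta\to0$ then gives
\[
\zeta(z)^2+\int_z^\infty\Omega\zeta^2\le4\Sigma N^2,\qquad \Sigma=\sup\Omega .
\]
So $\Sigma\le2N\sqrt\Sigma+2\alpha^{-1/2}$, which implies $\Sigma\le4(N^2+\alpha^{-1/2})$. Also $\|\zeta\|^2\le4\beta^{1/2}\Sigma N^2$. As $k-a^{-1/2}=\zeta-w$, we obtain \eqref{eq:kest}.

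Now let $a\in X$ be given. In terms of $p=a^2\omega$, the equation for $\omega$ is $p_z=p^2/a^2-a$. The interval $[\alpha^{3/2},\beta^{3/2}]$ is invariant for decreasing $z$. Solve downward from $p(n)=1$ and let $n\to\infty$ along a subsequence. This gives a bounded positive $\omega$, and $k=\omega-w$ lies in $1+L^2$ by the estimate above. The function $b=a\omega$ is bounded and satisfies the first two equations of \eqref{eq:odes}. Since $G(z,0)$ is unbounded, \eqref{eq:defs} follows with $h=a(0)$.
\end{proof}

We need bounds on $F$ that remain uniform when $h$ is very large. Let $\cB_M$ be the convex set of functions $k=k^\flat+k^\sharp$ with $1/M\le k^\flat\le M$ and $\|k^\sharp\|\le M$. The formulas \eqref{eq:defs} make sense on $\cB_M$. For $s\ge0$, let $F_{s,\lambda}[k]$ denote $F$ with the choice
\begin{equation}\label{eq:feedback}
h=\lambda\exp\int_0^sk,\quad\text{so that}\quad a=\lambda G(s,z)+d .
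\end{equation}
The conduit is then inflated below the height $s$. For $s=0$, we simply have $\lambda=h$.

\begin{lemma}\label{lem:local}
There are $c,C>0$, depending only on $M$, with the following properties. Write $Pv(z)=\int_0^\infty e^{-c|z-y|}|v(y)|\,dy$. Let $s\ge0$, $\lambda\in[1/M,M]$ and $k,k_1,k_2\in\cB_M$.

(a) $|F_{s,\lambda}[k_1]-F_{s,\lambda}[k_2]|\le CP(k_1-k_2)$, and $|\partial_\lambda F_{s,\lambda}[k]|\le Ce^{-c|z-s|}$.

(b) $0<F_{s,\lambda}[k](z)\le Ce^{-c(s-z)}$ for $z\le s$.

(c) If $m$ is Lipschitz with values in $[1/M,M]$, then
\[
\big|F_{s,\lambda}[m]-\mathbf 1_{z>s}\big|\le Ce^{-c|z-s|}+CPm_z .
\]
\end{lemma}

The proof is in the appendix. Note that $\|Pv\|\le(2/c)\|v\|$.

\begin{proposition}\label{prop:wp}
Each control has a unique solution. It is given by \eqref{eq:defs}, where $k$ solves the ordinary differential equation
\begin{equation}\label{eq:kt}
k_t=F-1,\qquad k|_{t=0}=1,
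\end{equation}
in $1+L^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} with $s=0$, the right side of \eqref{eq:kt} is Lipschitz on bounded sets. So there is a local solution, which continues while $\|k-1\|$ is bounded. The resulting $\ln a$ is $C^1$ in time with values in $H^1$. By \eqref{eq:riccati} and \eqref{eq:kt}, $1-w_t=F-\omega_t$, and hence
\[
q=a^2F-ab_t+ba_t .
\]
Differentiate in $z$, using \eqref{eq:odes} together with $b_{zt}=k_tb+kb_t$ and $a_{zt}=b_t-k_ta-ka_t$. This gives
\[
a_t+q_z=2ab\,(F-1-k_t)=0 .
\]
Lemma~\ref{lem:energy} with $\ln\ab=e^{-z}\ln h(t)$ bounds $\ln a$ in $H^1$. Lemma~\ref{lem:k} then bounds $\|k-1\|$, so the solution exists on $[0,T]$. Uniqueness follows from Lemma~\ref{lem:energy} with $\ab$ a second solution.
\end{proof}

Equation \eqref{eq:kt} contains $h$ but not its derivative. It thus makes sense for \emph{generalized controls}, meaning piecewise continuous $h$ bounded above and below by positive constants.

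\begin{lemma}\label{lem:smooth}
Suppose that \eqref{eq:kt} has a solution $k$ on $[0,T]$ for a generalized control, and let $h_1>0$. There are smooth controls, equal to $1$ near $t=0$, whose solutions at time $T$ converge in $H^1$ to the profile of $(k(T),h_1)$.
\end{lemma}

\begin{proof}
Approximate $h$ in $L^1(0,T)$ by smooth controls $h^n$ with uniform positive upper and lower bounds. Choose them equal to $1$ near $t=0$ and to $h_1$ at $t=T$. As long as $\|k^n-k\|\le1$, Lemma~\ref{lem:local}(a) gives
\[
\|k^n_t-k_t\|\le C\|k^n-k\|+C|h^n-h| .
\]
Gronwall's inequality yields $k^n(T)\to k(T)$ in $L^2$. The profile depends continuously on $(k,h)$.
\end{proof}

\subsection{Inflation of the Conduit}

In an inflated region $F$ is negligible, so $k_t\approx-1$. The rate $k$ drops uniformly there and its spatial pattern is preserved. Moving the top of this region lets us lower $k$ by different amounts at different heights.

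\begin{lemma}\label{lem:inflate}
Let $\tau>0$ and $Z_1>1$. Let $\kappa$ and $g$ be Lipschitz on $[0,\infty)$, with $\kappa-g\ge1/2$. Suppose that $g=\tau$ on $[0,1]$, that $g$ is strictly decreasing on $[1,Z_1]$, and that $g=0$ and $\kappa=1$ on $[Z_1,\infty)$. Write $\kappa_\eta(z)=\kappa(\eta z)$ and $g_\eta(z)=g(\eta z)$. Let $v_\eta$ be bounded in $L^2$, with
\begin{equation}\label{eq:tight}
\|v_\eta\|_{L^2(1/(4\eta),\infty)}\to0\quad\text{as }\eta\to0 .
\end{equation}
For small $\eta$, there is a continuous positive $h$ on $[0,\tau]$ under which $k_t=F-1$ carries $\kappa_\eta+v_\eta$ to
\[
\kappa_\eta-g_\eta+v_\eta+o(1)\quad\text{in }L^2 .
\]
\end{lemma}

\begin{proof}
Define $s(t)\in[1/\eta,Z_1/\eta]$ by $g_\eta(s(t))=t$. Solve $k_t=F_{s(t),1}[k]-1$, and let $h$ be given by \eqref{eq:feedback} with $\lambda=1$. We compare $k$ with $\tilde k=m+v_\eta$, where
\[
m=\kappa_\eta-\min(t,g_\eta)=\kappa_\eta-\int_0^t\mathbf 1_{z<s(t')}\,dt' .
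\]
Choose $M$, independent of $\eta$, so that $\cB_M$ contains $m$ and everything within $L^2$ distance $1$ of $\tilde k$. With $\rho=F_{s,1}[\tilde k]-\mathbf 1_{z>s}$, we have
\begin{equation}\label{eq:duhamel}
k-\tilde k=\int_0^t\big(F_{s,1}[k]-F_{s,1}[\tilde k]\big)dt'+\int_0^t\rho\,dt' .
\end{equation}

We claim that $\int_0^\tau|\rho|\,dt\to0$ in $L^2$. For $z<1/(2\eta)$, Lemma~\ref{lem:local}(b) gives $|\rho|\le Ce^{-c/(2\eta)}$. For $z>1/(2\eta)$, parts (a) and (c) give
\[
|\rho|\le CPv_\eta+Ce^{-c|z-s(t)|}+CP\big(|\kappa_\eta'|+|g_\eta'|\big) .
\]
The first term tends to zero in $L^2(1/(2\eta),\infty)$ by \eqref{eq:tight}. The third has norm $O(\eta^{1/2})$. For the second, the substitution $t=g_\eta(y)$ gives
\[
\int_0^\tau e^{-c|z-s(t)|}dt=Pg_\eta'(z),
\]
which also has norm $O(\eta^{1/2})$. This proves the claim.

While $\|k-\tilde k\|\le1$, Lemma~\ref{lem:local}(a) and Gronwall's inequality applied to \eqref{eq:duhamel} give $\|k-\tilde k\|=o(1)$. For small $\eta$ the solution therefore exists on all of $[0,\tau]$ and obeys this bound.
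\end{proof}

\section{Boundary Control}\label{sec:control}

\subsection{Setup}

\begin{theorem}\label{thm:main}
Let $a_*\in X$ and $\delta>0$. For every sufficiently large $T$, there is a smooth positive control whose solution of \eqref{eq:conduit} satisfies
\[
\|a(\cdot,T)-a_*\|_{H^1(0,\infty)}<\delta .
\]
\end{theorem}

By Lemma~\ref{lem:k}, $a_*$ is the profile of a pair $(1+f,a_*(0))$ with $f\in L^2$. By Lemma~\ref{lem:smooth}, it is enough to bring $k$ arbitrarily close to $1+f$ with a generalized control. Any later final time is then obtained by first waiting with $h=1$. By density, we may assume that $f\in C_c^\infty(0,L)$ for some $L$.

We use a large parameter $K\ge2+2\sup|f|$, followed by a small parameter $\eta\le\eta_0(K)<1/(4L)$. In the next subsection, $C$ depends only on $f$ and $L$, while $C_K$ may also depend on $K$. Neither depends on $\eta$.

\subsection{Methods}

\emph{Stage 1: thinning.} Let $A_0$ be smooth, equal to $K^{-2}$ on $(-\infty,-1]$, equal to $1$ on $[0,\infty)$, and strictly increasing in between. The rarefaction wave defined by
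\[
A\big(Y+2SA_0(Y),S\big)=A_0(Y)
\]
is a smooth solution of $A_S+2AA_Z=0$ for $S\ge0$. Put
\[
\kappa(Z)=A(Z,K^2)^{-1/2}.
\]
Then $\kappa=K$ on $[0,1]$, $\kappa$ is strictly decreasing on $[1,2K^2]$, and $\kappa=1$ beyond.

For $0\le t\le K^2/\eta$, take $\ab=A(\eta z,\eta t)$ and $h=\ab(0,t)$. Initially $\ab=1$. Since $\ab_t\le0$, we have $\gamma=0$. The residual consists of the dispersive term alone. It is bounded by $C_K\eta^3$ and supported in $z\le2K^2/\eta$. Lemma~\ref{lem:energy} gives $\cE\le C_K\eta^{3/2}$. At the end of the stage $\ab=\kappa_\eta^{-2}$ and $N\le C_K\eta^{1/2}$, so Lemma~\ref{lem:k} yields
\begin{equation}\label{eq:stage1}
\|k-\kappa_\eta\|\le C_K\eta^{1/2}.
\end{equation}

\emph{Stage 2: writing.} Restart the clock. For $0\le t\le LK^2/2$, take
\[
\ab=\left[\kappa_\eta(z)+f(z+L-2t/K^2)\right]^{-2},\quad h=\ab(0,t).
\]
This continues the previous $\ab$, and the two controls join smoothly. Everywhere $(2K)^{-2}\le\ab\le1$.

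On $[0,L]$ we have $\kappa_\eta=K$. There $\ab-K^{-2}=O(K^{-3})$, the $z$-derivatives of $\ln\ab$ are $O(K^{-1})$, and $\ab_t=-2K^{-2}\ab_z$. Hence
\[
R=2(\ab-K^{-2})\ab_z-\big(\ab^2(\ln\ab)_{zt}\big)_z=O(K^{-6}).
\]
On $(L,\infty)$ we have $\ab_t=0$, and $R=(\ab^2)_z$ has norm at most $C_K\eta^{1/2}$. Altogether,
\[
\gamma\le CK^{-3},\qquad\|\ab^{-1/2}R\|\le CK^{-5}+C_K\eta^{1/2}.
\]
For $\eta\le\eta_0(K)$, Lemma~\ref{lem:energy} gives $\cE\le CK^{-3}$ throughout the stage. Consequently
\[
\|u\|\le CK^{-2},\quad\|u_z\|\le CK^{-1},\quad\sup|u|\le CK^{-3/2}.
\]
It follows that $\|a^{-1/2}-\ab^{-1/2}\|\le C/K$, and that Lemma~\ref{lem:k} applies with $N\le C/K$, $\beta\le C$ and $\alpha^{-1/2}\le CK$. Thus $\|k-\ab^{-1/2}\|\le CK^{-1/2}$ throughout the stage. If $v_\eta$ denotes the final value of $v=k-\kappa_\eta$, then
\begin{equation}\label{eq:stage2}
\|v_\eta-f\|\le CK^{-1/2}.
\end{equation}

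We must also check \eqref{eq:tight}. During this stage $k\in\cB_M$ and $h\in[1/M,M]$, with $M$ independent of $\eta$. Lemma~\ref{lem:local}(a) and (c), with $s=0$, give
\[
|v_t|\le C_K\big(Pv+e^{-cz}+P\kappa_\eta'\big).
\]
Introduce the weight $\Theta=\min\{1,e^{c(z-1/(4\eta))/2}\}$. Since $\Theta(z)\le e^{c|z-y|/2}\Theta(y)$, we have $\|\Theta Pv\|\le C_K\|\Theta v\|$. Also $\|\Theta e^{-cz}\|\le C_Ke^{-c/(8\eta)}$ and $\|P\kappa_\eta'\|\le C_K\eta^{1/2}$. The duration of the stage does not depend on $\eta$. Gronwall's inequality and \eqref{eq:stage1} therefore give $\|\Theta v_\eta\|\le C_K\eta^{1/2}$, which implies \eqref{eq:tight}.

\emph{Stage 3: inflation.} Apply Lemma~\ref{lem:inflate} with $g=\kappa-1$, $\tau=K-1$ and $Z_1=2K^2$. The final state is $k=1+v_\eta+o(1)$ as $\eta\to0$ at fixed $K$. By \eqref{eq:stage2},
\[
\limsup_{\eta\to0}\|k-(1+f)\|\le CK^{-1/2}.
\]
Choosing $K$ large and then $\eta$ small proves Theorem~\ref{thm:main}. The smooth control supplied by Lemma~\ref{lem:smooth} ends with a rapid deflation to $h=a_*(0)$, during which $k$ barely changes.\hfill$\square$

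\subsection{Results for Step Profile}

We first show that no control, however strong, can make a sharp front quickly.

\begin{theorem}\label{thm:speed}
For every control,
\begin{equation}\label{eq:speed}
|a_z|/a<t+\coth z,\qquad z>0,\ t\ge0 .
\end{equation}
Conversely, for all $T,L,\delta>0$, some control gives
\[
\|a_z/a-(T-1)\|_{L^2(0,L)}<\delta\quad\text{at }t=T .
\]
\end{theorem}

\begin{proof}
Since $F-1$ is continuous in time with values in $H^1$, so are $k-1$ and $w=\omega-k$. By \eqref{eq:odes}--\eqref{eq:riccati} and \eqref{eq:kt},
\[
k^2-k_z=w_z+w^2+1/a,\qquad(k^2-k_z)_t=2w .
\]
Therefore $w$ is $C^1$ in $z$, and
\begin{equation}\label{eq:w}
w_z+w^2+\frac1a=1+2\int_0^tw\,dt' .
\end{equation}
The function $W=t+\coth z$ satisfies $W_z+W^2=1+2\int_0^tW\,dt'$.

On bounded time intervals, $w$ is bounded and tends to zero uniformly as $z\to\infty$. Moreover $w=0$ at $t=0$. If \eqref{eq:speed} failed, there would be a first time at which $w=\pm W$ at some $z>0$. At that point $w_z=\pm W_z\ge W_z$, because $W_z<0$. Then \eqref{eq:w} gives
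\[
W_z+W^2+\frac1a\le1+2\int_0^tW\,dt'=W_z+W^2,
\]
a contradiction.

For the converse, write $T=n\tau$ with $\tau\le1/2$. Apply Lemma~\ref{lem:inflate} $n$ times in succession. Each time take $\kappa=1$, take $g$ linear on $[1,2]$, take $v_\eta=k-1$ for the current state $k$, and choose $\eta$ small. Each application lowers $k$ by $\tau$ on $(0,L)$, up to an arbitrarily small $L^2$ error. So $k(T)$ can be made arbitrarily close to $1-T$ in $L^2(0,L)$. At fixed $k$, $\omega\to0$ uniformly on $[0,L]$ as $h\to\infty$. Since $w=\omega-k$, Lemma~\ref{lem:smooth} with $h_1$ large completes the proof.
\end{proof}

Suppose that $a(\cdot,T)$ changes by a factor $a_b$ across an interval of length $\Delta z$ lying above the height $z_0>0$. Integrating \eqref{eq:speed} gives
\begin{equation}\label{eq:mintime}
T>\frac{\ln a_b}{\Delta z}-\coth z_0 .
\end{equation}
Thus the time in Theorem~\ref{thm:main} cannot be chosen independently of the target. Nor can one take $\delta=0$, since every reachable profile is locally Lipschitz in $z>0$.

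We next ask what can be done with a control of the size used in the laboratory.

\begin{theorem}\label{thm:step}
For each $a_b>1$ there is a constant $C$ with the following property. For every $z_b\ge C$, there are a time $T$ and an explicit smooth control $h$ such that
\[
|T-z_b/2|\le Cz_b^{1/2},\qquad\sup|h-h_0|\le Cz_b^{-1/2},
\]
and
\[
\|a(\cdot,T)-\astep\|\le C .
\]
\end{theorem}

In particular, the set where $|a-\astep|>\epsilon$ has length at most $C^2/\epsilon^2$. The front is therefore placed with relative error $O(1/z_b)$.

\begin{proof}
Constants depend only on $a_b$, and we assume $z_b\ge4$. Put $\Lambda=z_b^{1/2}$ and $\mu=(1+\xi^2)^{1/2}$. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $\Phi$ decrease from $a_b$ to $1$ with
\[
\Phi'(\xi)=-\nu\mu^{-2}\chi(\xi/\Lambda).
\]
The normalizing factor $\nu$ lies between two positive constants. Put $\sigma_1=(z_b+\Lambda)/2$ and $\sigma=\sigma_1-t$. We stop at $T=\sigma_1-\ell$, where the constant $\ell\ge1$ is fixed below. A solution of $A_t+2AA_z=0$ is given by
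\[
A(z,t)=\Phi(\xi),\qquad z=z_b+\xi-2\sigma\Phi(\xi).
\]
It equals $1$ for $z\ge0$ at $t=0$.

Let $J=\partial z/\partial\xi=1-2\sigma\Phi'$ and $D=\mu J\ge\mu$. Since $\sigma\le\Lambda^2$, we have $\sigma\mu^{-2}\le4$ wherever the cutoff differs from $1$. Hence $J$ is comparable to $1+\sigma\mu^{-2}$ everywhere, and
\[
D\ge c(\mu+\sqrt\sigma).
\]
Write $\phi\prec m$ if $|(\mu\partial_\xi)^j\phi|\le C_jm$ for all $j\ge0$. Such bounds multiply, and $J^{\pm1}\prec J^{\pm1}$. Since $\partial_z=D^{-1}\mu\partial_\xi$, the bound $\phi\prec m$ implies $\phi_z\prec m/D$. We have $A\prec1$ and
\[
A_z=\Phi'/J\prec(\mu D)^{-1},\qquad A_{zz}=\Phi''/J^3\prec D^{-3}.
\]
Because $(\ln A)_t=-2A_z$, the residual of $A$ is
\[
R_0=2(A^2A_{zz})_z\prec D^{-4}.
\]

We cancel this residual by solving $B_t+2(AB)_z=-R_0$ with $B=0$ at $t=0$. Integrating along characteristics, at fixed $\xi$, gives
\[
B=-\frac1J\int_\sigma^{\sigma_1}JR_0\,d\sigma'\prec\mu^{-2}J^{-3}=\mu D^{-3}.
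\]
Here we used $JR_0\prec\mu^{-4}(1+\sigma'\mu^{-2})^{-3}$. The function $B$ vanishes for $|\xi|>\Lambda$, and $|B|\le C/\sigma$. Fix $\ell$ so large that $\ab=A+B\ge1/2$ for $\sigma\ge\ell$. The control is
\begin{equation}\label{eq:corrected}
h(t)=A(0,t)+B(0,t).
\end{equation}

The equation for $B$ gives $B_t\prec\mu D^{-4}$. Hence
\[
\frac{\ab_t}{\ab}=-2A_z+\Psi,\qquad\Psi=\frac{B_t+2A_zB}{\ab}\prec\mu D^{-4}.
\]
Since $-2A_z\le1/\sigma$, we have $\gamma\le\sigma^{-1}+C\sigma^{-3/2}$, and so $\exp\int_t^T\gamma\le C\sigma$. The residual of $\ab$ is
\[
R=\left[B^2+2(\ab^2-A^2)A_{zz}-\ab^2\Psi_z\right]_z\prec\mu D^{-6}.
\]
Using $dz=J\,d\xi$, we find
\[
\|R\|^2\le C\int_{\mathbb R}\mu D^{-11}d\xi\le C\int_{\mathbb R}\frac{d\xi}{(\mu+\sqrt\sigma)^{10}}\le C\sigma^{-9/2}.
\]
Lemma~\ref{lem:energy} now gives $\cE(T)\le C\int_1^\infty\sigma^{-5/4}d\sigma\le C$. Thus $\|u\|_{H^1}\le C$ and $\|a-\ab\|\le C$ at time $T$. At that time $J\le C$ and $|z-z_b-\xi|\le C$, so $|A-\astep|+|B|\le C/\mu$. The error bound follows.

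It remains to compare $h$ with \eqref{eq:ramp}. At $z=0$ we have $\xi\le\Lambda$ and
\[
\frac1A=\frac{z_b+\Lambda-2t}{z_b+\xi}.
\]
If $\xi<-\Lambda$, then $h=A=a_b$ and $1-2t/z_b\le1/a_b$, so $h=h_0$. If $|\xi|\le\Lambda$, then $1/A=1-2t/z_b+O(\Lambda/z_b)$ and $1/A\ge1/a_b$, so $A=h_0+O(\Lambda/z_b)$. In this case also $\sigma\ge z_b/(4a_b)$, which gives $B=O(1/z_b)$.
\end{proof}

\subsection{Results for Triangle, N, and Box Profiles}

For triangles and N-waves of width $w_0$, the construction of \cite{AMH} requires that $z_b/w_0$ not exceed the reciprocal of the difference between the largest and smallest areas. Backward characteristics also cross at once at an upward jump, so the trailing edge of a box cannot be placed away from the nozzle. Theorem~\ref{thm:main} removes these restrictions.

\begin{corollary}
Let $a_*$ be a piecewise linear profile with finitely many pieces, bounded below by a positive constant and equal to $1$ for large $z$. Let $\delta>0$. For every sufficiently large $T$, some smooth control gives $|a(z,T)-a_*(z)|<\delta$ at all points farther than $\delta$ from the jumps of $a_*$, and
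\[
\inf a_*-\delta<a(z,T)<\sup a_*+\delta\quad\text{for all }z\ge0 .
\]
\end{corollary}

\begin{proof}
Replace each jump by linear interpolation over an interval of length less than $\delta$. The new profile lies in $X$. Apply Theorem~\ref{thm:main} to it, and use $\sup|\phi|\le\|\phi\|_{H^1}$.
\end{proof}

\section{Conclusion}\label{sec:con}

Within the conduit equation, the nozzle alone can produce any positive profile of finite energy to any accuracy. Dispersion and the crossing of characteristics do not restrict the approximately reachable shapes. Dispersion does impose a minimal time, given by \eqref{eq:mintime}.

Theorem~\ref{thm:main} is a statement about the equation and not a laboratory protocol. Its controls are exponentially large in $1/\eta$, and the final deflation withdraws fluid. Such controls, like very sharp targets, lie outside the long-wave regime in which the equation models two Stokes fluids. The control \eqref{eq:corrected} stays close to the one used in \cite{AMH}, but we have not tested it numerically or experimentally. We have not determined the optimal time for a downward step of given width. We also leave open whether Theorem~\ref{thm:main} holds for arbitrary initial profiles or for controls of bounded size.

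\appendix*
\section{Estimates for Large Boundary Conditions}

We prove Lemma~\ref{lem:local}. The constant $c$ is decreased finitely many times, which only weakens the earlier upper bounds. For $x\le y$,
\[
\Big|\int_x^yk^\sharp\Big|\le M\sqrt{y-x}\le\frac{y-x}{2M}+\frac{M^3}2 ,
\]
and therefore
\[
C^{-1}e^{-C(y-x)}\le G(x,y)\le Ce^{-c(y-x)}.
\]
This gives $C^{-1}\le b\le C$ and $C^{-1}\min(z,1)\le d\le C$. For $z\le s$ we have $G(s,z)\ge C^{-1}e^{c(s-z)}$, and for $s\le z\le1$ we have $G(s,z)\ge C^{-1}$. Hence $a=\lambda G(s,z)+d$ satisfies
\[
a\ge C^{-1}\max\{1,G(s,z)\},
\]
uniformly in $s$. It follows that $\omega\le C\min\{1,e^{-c(s-z)}\}$, which proves (b). It also follows that
\begin{equation}\label{eq:front}
\frac{G(s,z)}{a^2}\le C\min\{G(s,z),G(z,s)\}\le Ce^{-c|z-s|}.
\end{equation}
Since $\partial_\lambda\omega=-bG(s,z)/a^2$, the second bound in (a) follows.

For the first bound in (a), let a dot denote differentiation along the segment from $k_2$ to $k_1$ at fixed $s$ and $\lambda$, and put $v=k_1-k_2$. Then $\dot G(x,y)=-G(x,y)\int_x^yv$. Fubini's theorem gives $|\dot b|\le CPv$. A convolution of two decaying exponentials is bounded by an exponential with a smaller rate, so also $|\dot d|\le CPv$. Next,
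\[
\dot\omega=\frac{\dot b}a-\frac{b\dot d}{a^2}+\frac{\lambda bG(s,z)}{a^2}\int_s^zv .
\]
Every $y$ between $s$ and $z$ satisfies $|z-y|\le|z-s|$. By \eqref{eq:front}, the last term is therefore at most $CPv(z)$ in absolute value. Thus $|\dot\omega|\le CPv$. Differentiating the integral for $F$ in \eqref{eq:defs} gives $|\dot F|\le CPv$ in the same way, and integration along the segment proves (a).

For (c), first let $m$ be constant. Then
\[
\omega=\frac{m}{1-e^{-mz}+\lambda m^2e^{-m(z-s)}} .
\]
Since $\omega\le C$, we have $|\omega-m|\le Ce^{-c(z-s)}$ for $z\ge s$. The same bound holds for
\[
F-1=2\int_z^\infty e^{-2m(y-z)}(\omega(y)-m)\,dy .
\]
Together with (b), this proves (c) for constants. For general $m$, fix $z$ and use (a) to compare $m$ with the constant $m(z)$. The difference in $F$ at $z$ is at most
\[
C\int_0^\infty e^{-c|z-y|}|m(y)-m(z)|\,dy\le CPm_z(z),
\]
again by Fubini's theorem. This completes the proof.

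\end{document}
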